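\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Nilpotent pairs and Sylow subgroups]{Soluble pairs, nilpotent pairs and commuting Sylow subgroups of a profinite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(G)$ and $\nu(G)$ be the probabilities that two random elements of a profinite group $G$ generate a prosoluble and a pronilpotent subgroup, respectively.

\noindent We show that there is an absolute constant $c>0$ such that $\sigma(G)\le |G:R(G)|^{-c}$ and $\nu(G)\le|G:F(G)|^{-c}$, where $R(G)$ is the prosoluble radical and $F(G)$ the Fitting subgroup. For prosoluble groups, the best exponent in the second inequality is $\log 9/\log 288$ (Theorems \ref{main1} and \ref{main2}).

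\noindent We deduce that a profinite group is virtually pronilpotent if and only if random elements, one from each of a fixed family of Sylow subgroups, commute pairwise with positive probability. The reciprocal of this probability determines $|G:F(G)|$ up to a fixed power (Theorem \ref{main3}).
\end{abstract}
\maketitle

\section{Introduction}

For closed subgroups $H$ and $K$ of a profinite group, write $\pr(H,K)$ for the Haar measure of the set of commuting pairs in $H\times K$. Several recent papers ask what these numbers say about a group when $H$ and $K$ are Sylow or Hall subgroups (see \cite{DGMS,DLMS,DMS}).

In \cite{DMS} Detomi, Morigi and Shumyatsky obtained two results of this kind. The first gives an open prosoluble subgroup as soon as a Sylow $2$-subgroup has positive commuting probability with a Sylow $3$-subgroup and with a Sylow $5$-subgroup. The second reads as follows.
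\medskip

\emph{A prosoluble group is virtually pronilpotent provided that every set of primes $\pi$ admits Hall subgroups $H_\pi$ and $H_{\pi'}$ with $\pr(H_\pi,H_{\pi'})>0$.}
\medskip

Neither result controls the index of the open subgroup, and it is observed in \cite{DMS} that under the hypothesis of the first one this is impossible. One would like to have probabilities which detect virtual prosolubility and virtual pronilpotency in all profinite groups, and which also measure the relevant index.

There are two classical candidates. Let $\sigma(G)$ be the measure of the set of pairs in $G\times G$ that topologically generate a prosoluble subgroup, and let $\nu(G)$ be that of the pairs generating a pronilpotent subgroup. Guralnick and Wilson \cite{GW} showed that a finite group is soluble if $\sigma(G)>11/30$ and nilpotent if $\nu(G)>1/2$. Lucchini \cite{Luc} has recently studied how large $\nu(G)$ can be for insoluble $G$. At the other end of the scale, Wilson \cite{W1,W2} proved that a profinite group is virtually prosoluble if $\sigma(G)>0$ and virtually pronilpotent if $\nu(G)>0$.

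Denote by $R(G)$ and $F(G)$ the largest normal prosoluble and the largest normal pronilpotent subgroup of $G$. Plainly
\[\sigma(G)\ge|G:R(G)|^{-2}\qquad\text{and}\qquad\nu(G)\ge|G:F(G)|^{-2},\]
where a negative power of an infinite index is read as $0$. We prove that both inequalities can be reversed, at the price of changing the exponent. As far as we know, no polynomial bound was previously available in either case.

\begin{theorem}\label{main1}
There is an absolute constant $c>0$ such that
\[\sigma(G)\le|G:R(G)|^{-c}\]
for every profinite group $G$.
\end{theorem}

For nilpotent pairs in prosoluble groups we determine the exponent exactly. Put
\[\gamma=\frac{\log 9}{\log 288}=0.3879\dots,\]
and fix a constant $c\le\gamma$ as in Theorem \ref{main1}.

\begin{theorem}\label{main2}
Let $G$ be a profinite group.
\begin{enumerate}
\item We have $\nu(G)\le|G:F(G)|^{-c}$.
\item If $G$ is prosoluble, then $\nu(G)\le|G:F(G)|^{-\gamma}$.
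\item There are finite soluble groups $G$, with $|G:F(G)|$ arbitrarily large, for which $\nu(G)>\frac23|G:F(G)|^{-\gamma}$.
\end{enumerate}
\end{theorem}

The model for this statement is the inequality $\pr(G,G)\le|G:F(G)|^{-1/2}$ of Guralnick and Robinson \cite{GR}. Theorem \ref{main2} bounds the larger set of all nilpotent pairs, and part (3) shows that the exponent $1/2$ does not survive.

We now return to Sylow subgroups. Choose, arbitrarily, a Sylow $p$-subgroup $P_p$ of $G$ for each prime $p$. Let $\kappa=\kappa((P_p)_p)$ be the probability that independent random elements $x_p\in P_p$ commute pairwise.

\begin{theorem}\label{main3}
For every profinite group $G$ and every choice of the subgroups $P_p$,
\[|G:F(G)|^{-1}\le\kappa\le|G:F(G)|^{-c/4}\qquad\text{and}\qquad\prod_{p<q}\pr(P_p,P_q)\le\kappa.\]
In particular, $G$ is virtually pronilpotent if and only if $\kappa>0$. If $G$ is prosoluble, then $c$ can be replaced by $\gamma$.
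\end{theorem}

No solubility is assumed here. When Hall subgroups are available there is the following variant. At the end of the paper we explain how it implies the theorem from \cite{DMS} displayed above.

\begin{corollary}\label{hall}
Let $(P_p)_p$ be a Sylow basis of a prosoluble group $G$, and let $H_{>p}$ be the Hall subgroup generated by the $P_q$ with $q>p$. Then
\[\prod_p\pr(P_p,H_{>p})\le|G:F(G)|^{-\gamma/4},\]
and $G$ is virtually pronilpotent if and only if the product is positive.
\end{corollary}

Theorem \ref{main1}, and everything involving $c$, depends on the classification of finite simple groups. The statements involving $\gamma$ do not. Our proof gives no numerical value for $c$, and we have not been able to decide whether Theorem \ref{main2}(2) holds for all profinite groups.

The next section collects some elementary counting lemmas. Sections \ref{sec1}, \ref{sec2} and \ref{sec3} contain the proofs of the three theorems, in order.

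\section{General facts on soluble and nilpotent pairs}

We begin with the passage to finite groups.

\begin{lemma}\label{finite}
Let $G$ be a profinite group. If $|G/N:F(G/N)|\le m$ for all open normal subgroups $N$, then $|G:F(G)|\le m$. The same holds with $R$ in place of $F$.
\end{lemma}
\begin{proof}
Choose $N_0$ for which the index is largest, and let $F_0$ be the preimage of $F(G/N_0)$. If $N\le N_0$, the preimage of $F(G/N)$ lies in $F_0$, and so equals $F_0$. Thus $F_0$ is pronilpotent. The argument for $R$ is identical.
\end{proof}

None of $\sigma$, $\nu$, $\kappa$ and $\pr(H,K)$ decreases on passing to a continuous quotient. By Lemma \ref{finite}, it therefore suffices to prove our upper bounds for finite groups. In the rest of this section, and in the next two, all groups are finite.

If $X$ is nilpotent, $X_q$ and $X_{q'}$ are its Sylow $q$-subgroup and its Hall $q'$-subgroup. We often use that $\Phi(Y)\le\Phi(X)$ for $Y\le X$, and that $\Phi(X)$ maps onto the Frattini subgroup of every quotient of $X$. A tuple is called soluble or nilpotent if it generates a subgroup with that property.

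As in earlier work on $\sigma$ and $\nu$ (see \cite{GW,Luc}), induction requires a version of these probabilities for cosets. For a group $N$ and $d\ge2$, let $\sigma_d^*(N)$ be the supremum of the proportion of soluble tuples in $x_1N\times\dots\times x_dN$. The supremum is taken over all groups $G$ containing $N$ as a normal subgroup and all $x_1,\dots,x_d\in G$. Define $\nu^*(N)$ in the same way, using nilpotent pairs. Then
\[\sigma(N)\le\sigma_2^*(N),\qquad\nu(N)\le\nu^*(N)\le\sigma_2^*(N).\]

\begin{lemma}\label{submult}
If $K$ is a characteristic subgroup of $N$, then
\[\sigma_d^*(N)\le\sigma_d^*(K)\,\sigma_d^*(N/K)\qquad\text{and}\qquad\nu^*(N)\le\nu^*(K)\,\nu^*(N/K).\]
Moreover $\sigma_d^*(N)\le\sigma_2^*(N)^{(d-1)/2}$.
\end{lemma}
\begin{proof}
For the first two inequalities, choose the random tuple modulo $K$ and then lift it. For the last, note that a soluble $d$-tuple contains $\lfloor d/2\rfloor$ disjoint soluble pairs.
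\end{proof}

The following lemma describes how nilpotent pairs lift through a nilpotent normal subgroup.

\begin{lemma}\label{lift}
Let $U$ be a nilpotent normal subgroup of $G$, and let $X=\langle x,y\rangle\le G$ be nilpotent. Put $C=\prod_qC_q$, where $C_q=C_{U_q}(X_{q'})$.
\begin{enumerate}
\item The group $XC$ is nilpotent, with Sylow subgroups $X_qC_q$.
\item Suppose that $f:G\times G\to[0,1]$ is invariant under conjugation by $U$ and vanishes on pairs that are not nilpotent. Then the mean of $f$ on $xU\times yU$ is at most $|U:C|^{-1}$ times its mean on $xC\times yC$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $X$ normalizes each $C_q$, and $X_qC_q$ commutes with $X_rC_r$ for $q\ne r$. This gives (1).

Let $(x',y')\in xU\times yU$ generate a nilpotent subgroup $Y$. For each $q$, both $T_q=X_{q'}U_{q'}$ and $Y_{q'}U_{q'}$ are complements to $U_q$ in $X_{q'}U$. Hence they are conjugate by an element of $U_q$. Conjugation by $U_{q'}$ changes neither of them. So, after conjugating $(x',y')$ by one element of $U$, we have $Y_{q'}U_{q'}=T_q$ for all $q$.

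Now $u=x^{-1}x'\in U$ normalizes $T_q$, and its $q$-part $u_q$ satisfies $[u_q,T_q]\le U_q\cap T_q=1$. Hence $u\in C$, and similarly $y^{-1}y'\in C$. Thus every nilpotent pair in $xU\times yU$ lies in a $U$-conjugate of $xC\times yC$. This set is invariant under conjugation by $C$, so it has at most $|U:C|$ conjugates, and (2) follows.
\end{proof}

We also need a lemma on simultaneous commutation. Let $\Gamma$ be a finite graph without loops, with a subgroup $H_i\le G$ attached to each vertex $i$. Choose $h_i\in H_i$ independently at random, and let $\pr(\Gamma)$ be the probability that $h_i$ and $h_j$ commute for all edges $ij$.

\begin{lemma}\label{graph}
The number $\pr(\Gamma)$ does not decrease when the $H_i$ are replaced by subgroups. Furthermore, $\pr(\Gamma)\ge\prod_{ij}\pr(H_i,H_j)$, where the product is over the edges.
\end{lemma}
\begin{proof}
Fix all the elements except $h_i$. The conditions at $i$ say that $h_i$ lies in the centralizer $C$ of its neighbours. If $H\le H_i$, then $|H:H\cap C|\le|H_i:H_i\cap C|$, which proves the first claim.

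Next, replace $i$ by two vertices, both carrying $H_i$, and divide the edges at $i$ between them. This does not increase $\pr(\Gamma)$, since $|H_i:A\cap B|\le|H_i:A|\,|H_i:B|$ for $A,B\le H_i$. By repeating the operation we arrive at a graph with disjoint edges.
\end{proof}

\section{Theorem \ref{main1}}\label{sec1}

We shall sum over maximal subgroups, as in the work of Kantor and Lubotzky \cite{KLub} on random generation. The additional ingredient is that the theorem is applied inductively inside each maximal subgroup. For this we need to know that the soluble radicals of these subgroups are small.

Let $S$ be a nonabelian simple group and let $S\le A\le\aut(S)$. Let $\mathcal M(A)$ be a set of representatives for the conjugacy classes of maximal subgroups of $A$ not containing $S$. We use the following consequences of the classification.
\begin{itemize}
\item $|\mathcal M(A)|=O((\log|A|)^3)$ (Guralnick, Larsen and Tiep \cite{GLT}).
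\item There is an absolute constant $b$ such that $|A|\le|A:M|^b$ for $M\in\mathcal M(A)$, with two kinds of exception (Liebeck and Shalev \cite{LS}). In the first, $S$ is alternating and $M$ is the stabilizer of a subset or a partition. In the second, $S$ is classical and $M$ is a subspace subgroup. This means that $M$ stabilizes a subspace or, in the linear case, a pair of subspaces of complementary dimensions, or that $M$ is an orthogonal subgroup of a symplectic group in characteristic $2$.
\item The group $\out(S)$ is soluble. If $A/S$ is $2$-generated, then so is $A$ (Dalla Volta and Lucchini \cite{DL}).
\end{itemize}
We also use Dixon's theorem \cite{Dixon} that a soluble permutation group of degree $k$ has order at most $24^{(k-1)/3}$, which is less than $3^k$.

\begin{lemma}\label{max}
There are a constant $B\ge1$ and a finite set $\mathcal E$ of simple groups such that, whenever $S\notin\mathcal E$ and $S\le A\le\aut(S)$,
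\begin{enumerate}
\item $\sum_{M\in\mathcal M(A)}|A:M|^{-1/2}\le1$;
\item $3\,|\out(S)|\,|R(M\cap S)|\le|A:M|^B$ for all $M\in\mathcal M(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $|S|$ is large. Write $n=|A:M|$ and $R=R(M\cap S)$. Below, $\eta$ denotes a positive absolute constant.

Let $S$ be alternating of degree $m$, so that $|\out(S)|=2$. The intransitive subgroups contribute at most $\sum_{1\le k\le m/2}\binom mk^{-1/2}=O(m^{-1/2})$ to the sum in (1), and they have $|R|\le24^2$. If $M$ is transitive, then $n\ge2^{m/4}$. This follows by counting partitions when $M$ is imprimitive, and from Bochert's bound \cite[Theorem 3.3B]{DM} when $M$ is primitive. As $|\mathcal M(A)|$ is polynomial in $m$ and $|R|\le3^m$, both assertions follow.

Let $S$ be of Lie type, of untwisted rank $r$ over $\F_q$. By \cite[Chapter 5]{KL},
\[\log|A|=O(r^2\log q),\qquad|\out(S)|=O(r\log q),\qquad n\ge q^{\eta r}.\]
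This gives (1), and it reduces (2) to the estimate $|R|\le n^{O(1)}$. The estimate is clear if $|A|\le n^b$ or if $r$ is bounded.

So let $S$ be classical of large dimension $m$, and let $M$ be a subspace subgroup. Let $k\le m/2$ be the dimension or codimension of the subspace, with $k=1$ for the orthogonal subgroups of symplectic groups. The structure of $M$ is given in \cite[Sections 4.1 and 4.8]{KL}, and it shows that $n\ge q^{\eta km}$. If $k\ge m/4$, then $|R|\le|S|\le q^{O(km)}$. Otherwise $M\cap S$ contains a quasisimple classical group $Y$ arising from a subspace of dimension at least $m-2k-2$, and $|S:Y|\le q^{O(km)}$. Since $R\cap Y\le Z(Y)$, we again get $|R|\le|S:Y|\,|Z(Y)|\le q^{O(km)}$.
\end{proof}

The next lemma is a form of a familiar argument with Schreier generators. It is the reason why we work with tuples of arbitrary length.

\begin{lemma}\label{power}
Let $T=S_1\times\dots\times S_k$ be a product of nonabelian simple groups. Suppose that
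\begin{equation}\label{simple}
\sigma_d^*(S)\le(3\,|\aut(S)|)^{-c(d-1)}\quad\text{for all }d\ge2
\end{equation}
holds for $S=S_1,\dots,S_k$. Then $\sigma_d^*(T)\le\prod_j(3\,|\aut(S_j)|)^{-c(d-1)}$.
\end{lemma}
\begin{proof}
Let $T$ be normal in $G$, let $x_1,\dots,x_d\in G$, and choose $u_1,\dots,u_d\in T$ at random. Put $X=\langle x_1u_1,\dots,x_du_d\rangle$. Conjugation by $x_iu_i$ restricts to an isomorphism $\theta_{ij}$ from $S_j$ onto a factor that does not depend on $u_i$. The $\theta_{ij}$ are independent, and each is uniformly distributed in a coset of the inner automorphisms.

Consider an orbit of $X$ on the factors, of length $t$. The corresponding $td$ isomorphisms are the edges of a connected graph on $t$ vertices. Condition on the $t-1$ isomorphisms in a spanning tree, and use them to identify the factors in the orbit with one of them, say $S$. The remaining $t(d-1)+1$ isomorphisms become independent random elements of cosets of $S$ in $\aut(S)$. Each of them is induced by an element of $N_X(S)$.

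If $X$ is soluble, then so is this tuple of automorphisms. By \eqref{simple}, that has probability at most $(3\,|\aut(S)|)^{-ct(d-1)}$. Different orbits give independent conditions, and the lemma follows.
\end{proof}

In view of Section 2, Theorem \ref{main1} is a consequence of the following proposition.

\begin{proposition}\label{soluble}
There is a constant $c>0$ such that
\[\sigma_d^*(N)\le|N:R(N)|^{-c(d-1)}\]
for all finite groups $N$ and all $d\ge2$.
\end{proposition}
\begin{proof}
Let $S$ be a nonabelian simple group and let $a_1,a_2\in\aut(S)$. The group $S\langle a_1,a_2\rangle$ is $2$-generated. By Gasch\"utz's lemma \cite{Gas}, it is generated by a pair in $a_1S\times a_2S$, and this pair is not soluble. Hence $\sigma_2^*(S)\le1-|S|^{-2}$. By Lemma \ref{submult}, we can choose $c>0$ so that \eqref{simple} holds for every $S$ in the finite set $\mathcal E$. We also require that $c(B+1)\le1/2$.

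We prove the proposition, together with \eqref{simple} when $N$ is nonabelian simple, by induction on $|N|$.

Suppose that $N=S$ is nonabelian simple and $S\notin\mathcal E$. To establish \eqref{simple}, it is enough to consider tuples in $a_1S\times\dots\times a_dS$ with $a_i\in\aut(S)$. Put $A=S\langle a_1,\dots,a_d\rangle$. A soluble tuple lies in a conjugate of some $M\in\mathcal M(A)$.

Write $M_0=M\cap S$ and $n=|A:M|=|S:M_0|$. There are at most $n$ conjugates of $M$, and a random tuple lies in a given one with probability $n^{-d}$. Conditional on lying in $M$, it is uniformly distributed in a product of cosets of $M_0$. By induction, the proportion of soluble tuples is therefore at most
\[\sum_{M\in\mathcal M(A)}\bigl(n^{-1}\,|M_0:R(M_0)|^{-c}\bigr)^{d-1}.\]
By Lemma \ref{max}(2),
\[n^{-1}\,|M_0:R(M_0)|^{-c}=n^{-1}\left(\frac{n\,|R(M_0)|}{|S|}\right)^{c}\le n^{-1/2}\,(3\,|\aut(S)|)^{-c}.\]
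Now \eqref{simple} follows from Lemma \ref{max}(1).

Let $N$ be an arbitrary nontrivial group. If $R(N)\ne1$, we apply induction to $N/R(N)$ and use Lemma \ref{submult}. Otherwise let $T=S_1\times\dots\times S_k$ be the socle of $N$, and put $K/T=R(N/T)$. The soluble group $K/T$ permutes the $k$ factors, and the kernel of this action embeds in $\prod_j\out(S_j)$. By Dixon's theorem, $|K|\le\prod_j3\,|\aut(S_j)|$. Lemmas \ref{submult} and \ref{power}, with induction, give
\[\sigma_d^*(N)\le\sigma_d^*(T)\,\sigma_d^*(N/T)\le|K|^{-c(d-1)}\,|N:K|^{-c(d-1)},\]
as required.
\end{proof}

\section{Theorem \ref{main2}}\label{sec2}

The idea is that the probability of lifting a nilpotent pair through two consecutive Fitting factors is small enough to account for the second of them and for the following one. To make this precise, put
\[\delta_2=6\gamma/5,\qquad\delta_q=1-\gamma\quad\text{for odd primes }q,\]
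and for a nilpotent group $C$ define
\[\mu(C)=\prod_q|C_q|^{\gamma}\,|C_q:\Phi(C_q)|^{\delta_q}=\prod_q\frac{|C_q|^{\gamma+\delta_q}}{|\Phi(C_q)|^{\delta_q}}.\]
Since $\gamma+\delta_q\le1$, we have
\begin{equation}\label{index}
\mu(E)\le|E:C|\,\mu(C)\quad\text{whenever }C\le E.
\end{equation}
We record that $2^\gamma<1.31$, $2^{\gamma+\delta_2}<1.81$ and $2^{4\gamma+2\delta_2}<5.6$.

By a \emph{coprime module} for $C$ we mean a nonzero direct sum $V$ of elementary abelian groups, on which $C$ acts faithfully, and such that $C_p$ acts trivially on the $p$-component of $V$ for every prime $p$. Such a module is completely reducible. Define
\[\tau(C,V)=\frac1{|V|}\sum_{v\in V}\frac1{|v^C|^2},\qquad\theta(C,V)=\frac{\mu(C)}{|V|},\qquad\varepsilon(C,V)=\mu(C)\,\tau(C,V).\]
The term $v=0$ shows that $\theta\le\varepsilon$. Most of the work lies in proving that $\varepsilon\le1$.

Suppose that $V=V_1\oplus\dots\oplus V_k$ is a sum of submodules. Let $N_i$ be the group induced on $V_i$ by $C_C(V_1+\dots+V_{i-1})$. We call $N_1,\dots,N_k$ the \emph{factors} of $C$ for this decomposition. Then $|C|=\prod|N_i|$ and $|\Phi(C_q)|\ge\prod|\Phi((N_i)_q)|$. Also $|v^C|\ge\prod|v_i^{N_i}|$ for $v=\sum v_i$. Hence
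\begin{equation}\label{product}
\mu(C)\le\prod_i\mu(N_i)\qquad\text{and}\qquad\tau(C,V)\le\prod_i\tau(N_i,V_i).
\end{equation}
Consequently $\theta$ and $\varepsilon$ are submultiplicative in the same sense. The next lemma deals with irreducible modules.

\begin{lemma}\label{clifford}
Let $V$ be an irreducible coprime module for a nilpotent group $C$. Then one of the following holds.
\begin{enumerate}[\rm(I)]
\item The group $C_{2'}$ is cyclic, and $C_2$ is cyclic, generalized quaternion, or dihedral or semidihedral of order at least $16$. There is a cyclic subgroup $Z$ of index at most $2$ acting semiregularly on $V\setminus\{0\}$. If $C_2$ is cyclic or of order $8$, then $C$ itself acts semiregularly.
\item For some prime $q$ there are a normal subgroup $K$ of index $q$, an element $g\in C_q\setminus K$ and a decomposition $V=V_1\oplus\dots\oplus V_q$ into $K$-submodules $V_i=V_1g^{i-1}$. Let $N_1,\dots,N_q$ be the factors of $K$, viewed as subgroups of $\GL(V_1)$ by means of the powers of $g$. Let $X_1$ be the Sylow $q$-subgroup of $N_1$. Then:
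\begin{enumerate}[\rm(a)]
\item $1\ne X_1\ge N_2\ge\dots\ge N_q$ and $N_1\cong X_1\times C_{q'}$. If $q=2$, then $N_2\ne1$.
\item $\mu(C)=\rho\prod_i\mu(N_i)$, where $\rho=q^{\gamma+\delta_q}J^{-\delta_q}$ and $J\ge1$ is a power of $q$. Either $J\ge q^{q-1}$ or $N_q\le\Phi(X_1)$.
\item If $C$ is a $q$-group and $N\le\Phi(C)$, then the last factor of $N$ is contained in $\Phi(X_1)$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
If all abelian normal subgroups of $C$ are cyclic, then the Sylow subgroups are as in (I), by \cite[Theorem 5.4.10]{Gor}. The assertions about semiregularity hold because a nontrivial normal subgroup fixes no nonzero vector.

Otherwise $C$ has an elementary abelian normal subgroup $A$ of order $q^2$. The centre of $C$ is cyclic, so $K=C_C(A)$ has index $q$. The $q$ noncentral subgroups of order $q$ in $A$ are conjugate in $C$, and $V$ is the direct sum of their fixed spaces $V_1,\dots,V_q$. We number these so that $V_i=V_1g^{i-1}$.

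As $g$ centralizes $C_{q'}$, the latter group is faithful on $V_1$. The group $C_K(V_1)$ is thus a $q$-group, and it meets $A$ nontrivially. Also $A\cap Z(C)$ acts nontrivially on $V_1$.

Put $L_i=C_K(V_1+\dots+V_i)$ and $L_0=K$. Let $1\le i<q$ and $l\in L_i$. Then $l'=glg^{-1}$ lies in $L_{i-1}$, and it acts on $V_i$ as $l$ acts on $V_{i+1}$. This shows that $N_{i+1}\le N_i$, and (a) is proved.

Let $M_1,\dots,M_q$ be the factors of $\Phi(C)\le K$. Since $\Phi(L_{i-1})\le\Phi(C)$, we have $\Phi(N_i)\le M_i$. With $l$ and $l'$ as above, $l^{-1}l'$ is a commutator lying in $L_{i-1}$, and it acts on $V_i$ as $l'$ does. Therefore $N_{i+1}\le M_i$. Put
\[J=\frac{|\Phi(C)|}{\prod_i|\Phi(N_i)|}=\prod_i|M_i:\Phi(N_i)|.\]
By (a), this is a power of $q$, and the formula for $\mu(C)$ holds. If $N_q\not\le\Phi(X_1)$, then $N_{i+1}\not\le\Phi(N_i)$ for every $i<q$. Hence $J\ge q^{q-1}$, which gives (b).

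Finally, if $C$ is a $q$-group, our identifications embed it in the wreath product of $X_1$ with a cyclic group of order $q$. Multiplying the $q$ coordinates defines a homomorphism from $C$ to $X_1/\Phi(X_1)$. Its kernel contains $\Phi(C)$, and (c) follows.
\end{proof}

We first estimate $\theta$ for groups of prime power order.

\begin{lemma}\label{order}
Let $W$ be a coprime module for a $q$-group $X$.
\begin{enumerate}
\item We have $\theta(X,W)\le1$. If $q=2$ and $|W|$ is odd, then $\theta(X,W)\le5/8$.
\item Let $X\ne1$ and $N\le\Phi(X)$. If $q$ is odd, then $\theta(N,W)\le1/(q+1)$. If $q=2$ and $|W|$ is odd, then $\theta(N,W)\le0.37$, and $\theta(N,W)\le0.27$ when $|W|\ge7$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $q$-component of $W$ is a trivial module, so we may assume that $|W|$ is prime to $q$. We use induction on $|W|$. Part (1) is clear for $X=1$.

If $W$ is reducible, (1) follows from \eqref{product}. For (2), take a summand on which $X$ acts nontrivially. The corresponding factor of $N$ lies in the Frattini subgroup of the group induced by $X$. We apply (2) to this factor and (1) to the others, noting that $0.37\cdot5/8<0.27$.

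Suppose that $W$ is irreducible, of type (II). Then (2) follows in the same way from Lemma \ref{clifford}(c). For (1) we have $\theta(X,W)=\rho\prod_i\theta(N_i,V_i)$. If $q$ is odd, then either $J\ge q^2$ and $\rho\le q^{2\gamma-1}<1$, or else $\rho\le q$ and $\theta(N_q,V_q)\le1/(q+1)$. If $q=2$, then either $J\ge2$ and the product is at most $1.31\cdot(5/8)^2$, or else it is at most $1.81\cdot(5/8)\cdot0.37$. Both numbers are less than $5/8$.

It remains to treat type (I). Let $q$ be odd. Then $X$ is cyclic, of order $q^e$ say, and $|W|\equiv1\pmod{q^e}$. Thus $\mu(X)\le|X|<|W|$, and (2) is clear when $e=1$. If $e\ge2$, then the even number $q^e+1$ is not a prime power. Hence $|W|>2q^e\ge(q+1)|N|$, and (2) holds.

Let $q=2$ and $|X|=2^m$. If $X$ is cyclic, then
\[\theta(X,W)\le\frac{2^{m\gamma+\delta_2}}{2^m+1}\le\frac{1.81}3.\]
If not, then $\mu(X)=2^{m\gamma+2\delta_2}$ and $|W|\ge\max(9,2^{m-1}+1)$. The resulting bound is largest at $m=4$, where it is less than $5.6/9$. This proves (1).

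In (2), the group $N$ is cyclic, of order $n$ say, and $|W|\ge2n+1$. For $n=1$ we have $\theta(N,W)=1/|W|$. For $n=2$ we have $\theta(N,W)<1.81/|W|$ with $|W|\ge5$. For $n\ge4$ we have
\[\theta(N,W)\le\frac{n^\gamma\,2^{\delta_2}}{2n+1}\le\frac{1.31\cdot1.81}9<0.27.\]
The stated bounds follow in each case.
\end{proof}

\begin{proposition}\label{orbit}
Let $V$ be a coprime module for a nilpotent group $C$. Then $\varepsilon(C,V)\le1$. If $|C|$ is even, then $\varepsilon(C,V)\le0.91$.
\end{proposition}
\begin{proof}
We use induction on $|V|$. By \eqref{product}, we may assume that $V$ is irreducible.

If a group $Y$ acts semiregularly on $V\setminus\{0\}$, then $|V|\ge|Y|+1$, and so
\[\tau(Y,V)=\frac1{|V|}+\Bigl(1-\frac1{|V|}\Bigr)\frac1{|Y|^2}\le\frac1{|Y|}.\]
Suppose that $V$ is of type (I). If $C$ acts semiregularly, this gives $\varepsilon(C,V)\le|C_2|^{\gamma+\delta_2-1}$, which suffices. Otherwise $|C_2|=2^m$ with $m\ge4$, and $\tau(C,V)\le\tau(Z,V)\le2/|C|$. Then $\varepsilon(C,V)\le2^{1-m+m\gamma+2\delta_2}<5.6/8$.

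Now let $V$ be of type (II), and put $w=|V_1|$. Write $\tau_i$, $\theta_i$ and $\varepsilon_i$ for the invariants of $(N_i,V_i)$. The order of $N_1$ has the same parity as that of $C$. By induction, it is enough to prove that $\varepsilon(C,V)\le\varepsilon_1$.

Since $\tau(C,V)\le\tau(K,V)\le\prod_i\tau_i$, we are done if $\rho\le1$. This is the case when $J\ge q^2$, so we assume that $J\le q$.

Each $C$-orbit on $V$ consists of one or of $q$ orbits of $K$. Therefore
\begin{equation}\label{split}
\tau(C,V)=\frac{\tau(K,V)}{q^2}+\Bigl(1-\frac1{q^2}\Bigr)\frac{\Sigma}{w^q},\qquad\text{where}\quad\Sigma=\sum_{v:\;v^K=v^C}\frac1{|v^K|^2}.
\end{equation}
A random element $a\in gK$ fixes $v$ with probability $1/|v^K|$ if $v^K=v^C$, and never fixes it otherwise. So $\Sigma$ is the mean, over $a\in gK$, of
\[\sum_{v\in C_V(a)}\frac1{|v^K|}.\]
A vector in $C_V(a)$ is determined by its component $v_1\in V_1$, and its component in $V_2$ is $v_1a$. Hence $|v^K|\ge|v_1^{N_1}|\,|(v_1a)^{N_2}|$. We separate the term $v_1=0$ and apply the Cauchy--Schwarz inequality to the others. Writing $s_i=w\tau_i-1\ge0$, we obtain
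\begin{equation}\label{sigma}
\Sigma\le1+\sqrt{s_1s_2}.
\end{equation}
Observe that $\theta_i(1+s_i)=\varepsilon_i$.

Let $q$ be odd. As $J<q^{q-1}$, Lemmas \ref{clifford}(b) and \ref{order}(2) give $\theta_q\le1/(q+1)$. By \eqref{sigma}, $\Sigma\le(1+s_1)(1+s_2)$. Since $\rho\le q$ and $q\ge3$, it follows from \eqref{split} that
\[\varepsilon(C,V)\le q\left(\frac{\varepsilon_1}{q^2}+\Bigl(1-\frac1{q^2}\Bigr)\frac{\varepsilon_1}{q+1}\right)=\varepsilon_1.\]

Let $q=2$. With $k=\sqrt{1+s_2}$, the inequality between the arithmetic and geometric means gives
\[\sqrt{s_1s_2}=\sqrt{s_1(k+1)(k-1)}\le\frac{s_1(k+1)+(k-1)}2.\]
Thus $\Sigma\le(1+s_1)(1+k)/2$. Substituting in \eqref{split}, and using $\theta_2k=\sqrt{\theta_2\varepsilon_2}$, we find that
\[\varepsilon(C,V)\le\varepsilon_1\,\rho\,\Psi,\qquad\text{where}\quad\Psi=\frac{\varepsilon_2}4+\frac38\Bigl(\theta_2+\sqrt{\theta_2\varepsilon_2}\Bigr).\]
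Here $N_2$ is a nontrivial $2$-group and $w$ is odd. So $\varepsilon_2\le0.91$ by induction, and $\theta_2\le5/8$ by Lemma \ref{order}. There are three cases.

If $J=2$, then $\rho<1.31$ and $\Psi<0.75$.

If $J=1$ and $w\ge7$, then $N_2\le\Phi(X_1)$, so that $\theta_2\le0.27$. Hence $\rho<1.81$ and $\Psi<0.52$.

If $J=1$ and $w<7$, then the condition $1\ne N_2\le\Phi(X_1)$ forces $w=5$ and $|N_2|=2$. Now $\tau_2=2/5$, $\theta_2<0.362$ and $\varepsilon_2<0.724$. Hence $\rho<1.81$ and $\Psi<0.51$.

In every case $\rho\Psi<1$, and the proof is complete.
\end{proof}

We now apply this to nilpotent pairs. Recall Gasch\"utz's theorem \cite[III.4]{Hup}: if $H$ is soluble, then $F(H)/\Phi(H)=F(H/\Phi(H))$ is a faithful and completely reducible module for $H/F(H)$, possibly of mixed characteristic.

\begin{lemma}\label{two}
If $E=K/F(K)$ is nilpotent, then $\nu^*(K)\le1/\mu(E)$.
\end{lemma}
\begin{proof}
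By Lemma \ref{submult}, we may assume that $\Phi(K)=1\ne K$. Then $V=F(K)$ is a coprime module for $E$. Let $K$ be normal in $G$. For $(x,y)\in(G/V)^2$, let $f(x,y)$ be the proportion of nilpotent pairs among its lifts to $G$. We must bound the mean of $f$ on $xE\times yE$, and we may assume that $(x,y)$ is nilpotent.

Lemma \ref{lift}, applied to $V$, shows that $f(x,y)$ is at most the proportion of vectors $v\in V$ with the following property: for every prime $q$, the $q$-parts of $x$ and $y$ fix the $q'$-component $v_{q'}$ of $v$. The same bound holds for every nilpotent pair in $G/V$.

Next apply Lemma \ref{lift} to $E\le G/V$, and let $C\le E$ be the subgroup defined there. Choose $u,u'\in C$ at random. The $q$-parts of $xu$ and $yu'$ are $x_qu_q$ and $y_qu'_q$. For a given $v$, the element $x_qu_q$ fixes $v_{q'}$ with probability at most $1/|v_{q'}^{\,C_q}|$. This equals $1/|v^{C_q}|$, because $C_q$ acts trivially on $V_q$. All the $u_q$ and $u'_q$ are independent, and $\prod_q|v^{C_q}|=|v^C|$. So the mean of $f$ on $xC\times yC$ is at most $\tau(C,V)$.

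By Lemma \ref{lift}, Proposition \ref{orbit} and \eqref{index}, the mean of $f$ on $xE\times yE$ is at most
\[\frac{\tau(C,V)}{|E:C|}\le\frac1{|E:C|\,\mu(C)}\le\frac1{\mu(E)}.\qedhere\]
\end{proof}

The number $\gamma$ comes from a theorem of Wolf \cite{Wolf} (see also \cite[Theorem 3.3]{MW}). If a nilpotent group $L$ acts faithfully and completely reducibly on a finite vector space $W$, then $|L|\le|W|^\beta$, where $\beta=\log32/\log9$. Note that $\beta\gamma=1-\gamma$. We need a smaller exponent in characteristic $2$.

\begin{lemma}\label{char2}
If $L\ne1$ is nilpotent and $W$ is a coprime module for $L$ of $2$-power order, then $\sqrt3\,|L|\le|W|^{6/5}$.
\end{lemma}
\begin{proof}
The order of $L$ is odd. By induction on $|W|$, we may assume that $W$ is irreducible. In type (I), we have $|L|\le|W|-1$. The claim then holds for $|W|=4$ and $|W|=8$, because $3^{15}<2^{24}$ and $3^5\cdot7^{10}<2^{36}$. It holds for $|W|\ge16$, because $16^{1/5}>\sqrt3$. In type (II), induction gives
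\[|L|\le q\,|N_1|^q\le q\,3^{-q/2}\,|W|^{6/5},\]
and $q\le3^{(q-1)/2}$ for $q\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, parts \textup{(1)} and \textup{(2)}]
We show by induction on $|N|$ that
\begin{equation}\label{sharp}
\nu^*(N)\le|N:F(N)|^{-\gamma}\quad\text{for every soluble group }N.
\end{equation}
We may assume that $N$ is not nilpotent. Let $F_1\le F_2\le F_3$ be the first terms of the upper Fitting series of $N$, and put $E=F_2/F_1$ and $L=F_3/F_2$.

By Gasch\"utz's theorem for $N/F_1$, the group $L$ acts faithfully and completely reducibly on a quotient of $E/\Phi(E)$. We apply Lemma \ref{char2} to the $2$-component of this quotient and Wolf's theorem to the other components. This gives
\[|L|\le|E_2:\Phi(E_2)|^{6/5}\prod_{q>2}|E_q:\Phi(E_q)|^\beta.\]
Consequently $(|E|\,|L|)^\gamma\le\mu(E)$. By Lemmas \ref{submult} and \ref{two}, and by induction,
\[\nu^*(N)\le\nu^*(F_2)\,\nu^*(N/F_2)\le(|E|\,|L|)^{-\gamma}\,|N:F_3|^{-\gamma}=|N:F_1|^{-\gamma}.\]
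This proves \eqref{sharp}, and with it part (2).

For an arbitrary finite group $G$, put $R=R(G)$, so that $F(R)=F(G)$. By \eqref{sharp} and Proposition \ref{soluble},
\[\nu(G)\le\nu^*(R)\,\sigma_2^*(G/R)\le|R:F(G)|^{-\gamma}\,|G:R|^{-c}\le|G:F(G)|^{-c}.\qedhere\]
\end{proof}

Part (3) is established by the following example, which is built from the extremal groups in Wolf's theorem.

\begin{example}{\rm
Let $P_0$ be a Sylow $2$-subgroup of $\GL_2(3)$. It has order $16$ and is transitive on the nonzero vectors of $V_0=\F_3^2$. Let $P_{k+1}$ be the wreath product of $P_k$ with a group of order $2$, acting on $V_{k+1}=V_k\oplus V_k$. With $m=2^k$, we have $|V_k|=9^m$ and $|P_k|=32^m/2$.

Put $H=V_k\rtimes P_k$, and let $G$ be the regular wreath product of a group of order $2$ with $H$. Since $O_2(H)=1$, the Fitting subgroup of $G$ is the base group. Thus $|G:F(G)|=288^m/2$, and $|V_k|=(2\,|G:F(G)|)^\gamma$.

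Let $s_k$ and $t_k$ be the sums of $1/|O|$ and of $1/|O|^2$ over the orbits $O$ of $P_k$ on $V_k$. The orbits of $P_{k+1}$ correspond to unordered pairs of orbits of $P_k$, and this gives
\[s_{k+1}=t_k+\frac{s_k^2-t_k}4\le\frac{s_k^2}4+\frac34\bigl(1+(s_k-1)^2\bigr).\]
As $s_0=9/8$, it follows that $1\le s_k\le9/8$ for all $k$.

The number $s_k$ is the mean of $|C_{V_k}(a,b)|$ over $(a,b)\in P_k\times P_k$. The conjugates of these pairs under $V_k$ generate $2$-groups, and by convexity their number is
\[\sum_{a,b\in P_k}|V_k:C_{V_k}(a,b)|\ge\frac{|P_k|^2\,|V_k|}{s_k}.\]
All their lifts to $G$ generate $2$-groups too. Hence
\[\nu(G)\ge\frac8{9\,|V_k|}=\frac89\,2^{-\gamma}\,|G:F(G)|^{-\gamma}>\frac23\,|G:F(G)|^{-\gamma}.\]}
\end{example}

\section{Theorem \ref{main3}}\label{sec3}

The link between Sylow subgroups and nilpotent pairs is the following inequality.

\begin{lemma}\label{kappa}
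If $G$ is finite, then $\nu(G)\ge\kappa^4$ for every choice of Sylow subgroups $P_p$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of pairwise commuting tuples $x=(x_p)\in\prod_pP_p$, so that $|\mathcal C|=\kappa|G|$. For $x\in\mathcal C$, put
\[Q_p^-(x)=C_{P_p}(x_q:q<p),\qquad Q_p^+(x)=C_{P_p}(x_q:q>p),\]
and let $Q_p(x)$ be the intersection of these two subgroups.

Go through the primes in increasing order, each time choosing $x_p$ at random in $Q_p^-(x)$. This produces an element of $\mathcal C$, and a given $x$ occurs with probability $\prod_p|Q_p^-(x)|^{-1}$. These probabilities have arithmetic mean $1/|\mathcal C|$. So the geometric mean of $\prod_p|P_p:Q_p^-(x)|$ over $\mathcal C$ is at most $1/\kappa$. The same is true for $Q_p^+$. It follows that the geometric mean of $\prod_p|Q_p(x)|$ is at least $\kappa^2|G|$, and hence so is its arithmetic mean.

By Lemma \ref{graph}, at least $\kappa\prod_p|Q_p(x)|$ of the tuples $y\in\prod_pQ_p(x)$ commute pairwise. We thus obtain at least $\kappa^4|G|^2$ pairs $(x,y)$ such that the $p$-groups $\langle x_p,y_p\rangle$ centralize one another. Each yields a nilpotent pair $(\prod_px_p,\prod_py_p)$, from which $x$ and $y$ are recovered by taking $p$-parts.
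\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The probability that $x_p\in O_p(G)$ for all $p$ is $|G:F(G)|^{-1}$, and in this event the $x_p$ commute pairwise. This is the lower bound for $\kappa$.

The upper bounds follow from Lemma \ref{kappa} and Theorem \ref{main2}, applied to the finite quotients of $G$, together with Lemma \ref{finite}.

Finally, $\kappa$ is the measure of a closed set, so it is the infimum of the corresponding numbers for the finite quotients. By Lemma \ref{graph}, each of these is at least $\prod_{p<q}\pr(P_p,P_q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hall}]
Denote the product by $t(G)$. Suppose first that $G$ is finite. By P.~Hall's theorems \cite[VI.2]{Hup}, all Sylow bases of $G$ are conjugate, and a Sylow basis of a subgroup $C$ consists of the intersections of $C$ with the members of some Sylow basis of $G$. Hence $t(G)$ does not depend on the basis, and $t(C)\ge t(G)$ by Lemma \ref{graph}.

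We claim that $\nu(G)\ge t(G)^4$, and argue by induction on $|G|$. Let $p$ be the least prime dividing $|G|$, and put $P=P_p$ and $H=H_{>p}$. Then $t(G)=\pr(P,H)\,t(H)$.

For $a,b\in P$, the group $C=C_H(a,b)$ contains at least $t(H)^4|C|^2$ nilpotent pairs $(a',b')$. The pairs $(aa',bb')$ obtained in this way are nilpotent and distinct. The mean of $|C|/|H|$ over $a,b\in P$ equals the mean of $|P:C_P(h)|^{-2}$ over $h\in H$, which is at least $\pr(P,H)^2$. So the mean of $|C|^2/|H|^2$ is at least $\pr(P,H)^4$, and the claim follows.

The inequality in the corollary now follows from Theorem \ref{main2}(2) and Lemma \ref{finite}. Conversely, let $F(G)$ be open. Then every factor of $t(G)$ is at least $|G:F(G)|^{-2}$. A factor equals $1$ once $p$ exceeds $|G:F(G)|$, since then $P_p$ and $H_{>p}$ lie in $F(G)$. Hence $t(G)>0$.
\end{proof}

We close by deriving the theorem from \cite{DMS} quoted in the introduction. Assume its hypothesis. Since $G=H_\pi H_{\pi'}$, any two pairs of complementary Hall subgroups for the same $\pi$ are conjugate, so we may take all of them from one Sylow basis. Commuting probabilities do not decrease on passing to closed subgroups \cite[Lemma 2.3]{DMS}. The case $\pi=\{p\}$ then shows that every factor of $t(G)$ is positive.

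Suppose that infinitely many factors are less than $1$. Then there are primes $p_1<q_1<p_2<q_2<\cdots$ with $[P_{p_i},P_{q_i}]\ne1$. A proper closed subgroup of a pro-$p$ group has measure at most $1/p$, so $\pr(P_{p_i},P_{q_i})\le1/p_i+1/q_i$. For $\pi=\{p_1,p_2,\dots\}$ this forces $\pr(H_\pi,H_{\pi'})=0$, a contradiction. Therefore $t(G)>0$, and Corollary \ref{hall} applies.

\begin{thebibliography}{99}

\bibitem{DL} F. Dalla Volta, A. Lucchini, Generation of almost simple groups, J. Algebra 178 (1995), 194--223.

\bibitem{DGMS} E. Detomi, R. M. Guralnick, M. Morigi, P. Shumyatsky, Coprime automorphisms of profinite groups and the commuting probability of Sylow subgroups, arXiv:2609.29925.

\bibitem{DLMS} E. Detomi, A. Lucchini, M. Morigi, P. Shumyatsky, Commuting probability for the Sylow subgroups of a finite group, arXiv preprint.

\bibitem{DMS} E. Detomi, M. Morigi, P. Shumyatsky, Commuting probability for the Sylow subgroups of a profinite group, arXiv preprint, 2024.

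\bibitem{Dixon} J. D. Dixon, The Fitting subgroup of a linear solvable group, J. Austral. Math. Soc. 7 (1967), 417--424.

\bibitem{DM} J. D. Dixon, B. Mortimer, Permutation Groups, Springer, New York, 1996.

\bibitem{Gas} W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem, Math. Nachr. 14 (1955), 249--252.

\bibitem{Gor} D. Gorenstein, Finite Groups, Harper and Row, New York, 1968.

\bibitem{GLT} R. M. Guralnick, M. Larsen, P. H. Tiep, Representation growth in positive characteristic and conjugacy classes of maximal subgroups, Duke Math. J. 161 (2012), 107--137.

\bibitem{GR} R. M. Guralnick, G. R. Robinson, On the commuting probability in finite groups, J. Algebra 300 (2006), 509--528.

\bibitem{GW} R. M. Guralnick, J. S. Wilson, The probability of generating a finite soluble group, Proc. London Math. Soc. (3) 81 (2000), 405--427.

\bibitem{Hup} B. Huppert, Endliche Gruppen I, Springer, Berlin, 1967.

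\bibitem{KLub} W. M. Kantor, A. Lubotzky, The probability of generating a finite classical group, Geom. Dedicata 36 (1990), 67--87.

\bibitem{KL} P. Kleidman, M. Liebeck, The Subgroup Structure of the Finite Classical Groups, Cambridge University Press, Cambridge, 1990.

\bibitem{LS} M. W. Liebeck, A. Shalev, Simple groups, permutation groups, and probability, J. Amer. Math. Soc. 12 (1999), 497--520.

\bibitem{Luc} A. Lucchini, Characterizing finite solvable groups through the nilpotency probability, arXiv:2604.04534.

\bibitem{MW} O. Manz, T. R. Wolf, Representations of Solvable Groups, Cambridge University Press, Cambridge, 1993.

\bibitem{W1} J. S. Wilson, The probability of generating a soluble subgroup of a finite group, J. London Math. Soc. (2) 75 (2007), 431--446.

\bibitem{W2} J. S. Wilson, The probability of generating a nilpotent subgroup of a finite group, Bull. London Math. Soc. 40 (2008), 568--580.

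\bibitem{Wolf} T. R. Wolf, Solvable and nilpotent subgroups of $\GL(n,q^m)$, Canad. J. Math. 34 (1982), 1097--1111.

\end{thebibliography}

\end{document}
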